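\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Remo}{\mathsf{Remo}}
\newcommand{\Nest}{\mathsf{Nest}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\ssm}{\smallsetminus}

\title{Removahedral nestohedra: criterion, rigidity, and hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polytopes defined by some of the facet inequalities of the classical permutahedron are called removahedra. V.~Pilaud proved that the nested fan of a connected building set closed under intersection is the normal fan of a removahedron, and that for graphs this happens exactly in the chordful case. We first replace the closure hypothesis by a necessary and sufficient condition that can be tested in polynomial time. We then prescribe only the face lattice, and allow any removahedron that is a deformed permutahedron. We show that the associahedron of a connected graph has such a realization if and only if the graph is chordful, whereas the same question for arbitrary nestohedra is NP-hard. Both results rest on a rigidity theorem: up to symmetry, all deformed permutahedra with the face lattice of the associahedron of a $2$-connected graph have the same normal fan.

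\medskip\noindent
{\sc keywords.} Removahedron, nestohedron, graph associahedron, deformed permutahedron, rigidity, NP-hardness.
\end{abstract}

\maketitle

\section{Introduction}

The permutahedron has one facet inequality for each non-empty proper subset of its ground set. A \emph{removahedron} is a polytope defined by only some of them. The associahedra of J.-L.~Loday~\cite{Lod04} and of C.~Hohlweg and C.~Lange~\cite{HL07} arise in this way. Associahedra are also the first examples of \emph{graph associahedra}~\cite{CD06} and of \emph{nestohedra}~\cite{Pos09,FS05}. Asking whether a given nestohedron is a removahedron can mean two things:
\begin{enumerate}[(i)]
\item we prescribe its \emph{normal fan}, which leaves a single candidate;
\item we prescribe only its \emph{face lattice}, so that any family of inequalities may be kept.
\end{enumerate}
The second question leaves much more room. For instance, the associahedra of~\cite{HL07} have many inequivalent normal fans~\cite{CSZ15}.

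V.~Pilaud~\cite{Pil17} studied Question~(i). His main theorem gives a positive answer for connected building sets closed under intersection. He showed that this condition is not necessary in general, that it is necessary for graphs, where it means that the graph is chordful, and he gave a general test running over all pairs of adjacent building trees. Later, D.~Albertin, V.~Pilaud and J.~Ritter~\cite{APR21} answered the analogous question for lattice quotients of the weak order, and A.~Padrol, V.~Pilaud and G.~Poullot~\cite{PPP23} found the facets of the cone of all realizations of a nested fan. These works all concern a fixed fan. We know of no earlier treatment of Question~(ii).

In this note, we answer Question~(i) for all connected building sets by one explicit inequality on pairs of blocks. This criterion can also be deduced from~\cite{PPP23}; we give a short direct proof. Our main results concern Question~(ii), where we require, as in~\cite{APR21}, that the removahedron be a deformed permutahedron. We prove that the associahedron of a connected non-chordful graph is not even combinatorially equivalent to such a polytope. For arbitrary nestohedra, we prove that Question~(ii) is NP-hard, so that it has no criterion testable in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

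\section{Preliminaries}

\subsection{Deformed permutahedra and removahedra}

Let $S$ be a set with $n$ elements. We write $A+s$ and $A-s$ for $A\cup\{s\}$ and $A\ssm\{s\}$, and $x(A):=\sum_{a\in A}x_a$ for $x\in\R^S$. Two sets \emph{overlap} if they intersect and neither contains the other. Two subsets of $S$ \emph{cross} if they overlap and their union is not $S$. For $z:2^S\to\R$ and distinct $s,t\in A\subseteq S$, put
\[
\partial z(A;s,t):=z(A)+z(A-s-t)-z(A-s)-z(A-t).
\]
The function $z$ is \emph{supermodular}, meaning that $z(A)+z(A')\le z(A\cup A')+z(A\cap A')$ for all $A,A'$, if and only if $\partial z\ge0$ everywhere. It is \emph{strictly supermodular} if $\partial z>0$ everywhere. An example is $\beta(A):=\binom{|A|+1}{2}$, which satisfies
\begin{equation}\label{eq:beta}
\beta(A\cup A')+\beta(A\cap A')-\beta(A)-\beta(A')=|A\ssm A'|\cdot|A'\ssm A|.
\end{equation}

A \emph{deformed permutahedron} is a polytope
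\[
Q=\{x\in\R^S \mid x(S)=z(S) \text{ and } x(A)\ge z(A) \text{ for all } A\subseteq S\},
\]
where $z$ is supermodular and $z(\varnothing)=0$. Equivalently, its normal fan coarsens the braid fan (we use inner normals). The \emph{permutahedron} $\Perm(S)$ is the case $z=\beta$. We denote by $Q^A$ the face of $Q$ minimizing $x(A)$, and we use the following classical facts~\cite{Fuj05,Pos09,PRW08}.
\begin{enumerate}[(D1)]
\item We have $z(A)=z_Q(A):=\min_{x\in Q}x(A)$. For any chain of subsets $A$, the faces $Q^A$ have a common point.
\item Each linear order of $S$ thus defines a vertex. Exchanging the last two elements $s,t$ of an initial segment $A$ moves this vertex by $\pm\partial z(A;s,t)(e_s-e_t)$. Hence two deformed permutahedra have the same normal fan if and only if $\partial z$ is positive on the same triples for both.
\item Every edge is parallel to some $e_s-e_t$. Every face is a Cartesian product, over the parts $X$ of a partition of $S$, of deformed permutahedra of dimension $|X|-1$ in $\R^X$.
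\end{enumerate}

Assume that $Q$ is \emph{full}, that is, of dimension $n-1$. Each facet is then $Q^I$ for a unique set $I$, its \emph{label}, and its partition is $\{I,S\ssm I\}$. If $Q$ is also simple, the directions of the edges at a vertex $v$ form a spanning tree $\mathsf{T}_v$ on $S$. The edges lying in a face through $v$ form a forest whose components are the parts of that face.

A polytope is \emph{irreducible} if it is not combinatorially a product of two polytopes of positive dimension. By (D3), an irreducible face $F$ of positive dimension has exactly one part $X$ that is not a singleton. We call $X$ the \emph{support} of $F$, and view $F$ as a full deformed permutahedron in $\R^X$. Two consequences will be used repeatedly:
\begin{itemize}
\item the label of an irreducible facet has size $1$ or $n-1$;
\item if $Q^I\cap F$ is a facet of $F$, then its label in $F$ is $I\cap X$.
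\end{itemize}

\begin{lemma}\label{lem:meet}
Let $Q$ be a deformed permutahedron.
\begin{enumerate}[(i)]
\item If $Q^A\cap Q^{A'}\neq\varnothing$, then $Q^A\cap Q^{A'}=Q^{A\cap A'}\cap Q^{A\cup A'}$.
\item If $Q$ is full and simple, then two facets with crossing labels are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point $x$ satisfies $x(A)+x(A')=x(A\cap A')+x(A\cup A')$. At a point of $Q^A\cap Q^{A'}$, this identity and supermodularity give $z(A)+z(A')=z(A\cap A')+z(A\cup A')$. Both sides of (i) are then the set where $x(A)+x(A')$ takes this value. If $I$ and $J$ cross and $Q^I\cap Q^J\ne\varnothing$, then by (i) the four independent forms $x(S)$, $x(I)$, $x(J)$, $x(I\cap J)$ are constant on $Q^I\cap Q^J$. But two intersecting facets of a simple $(n-1)$-polytope meet in dimension $n-3$.
\end{proof}

\begin{definition}
A \emph{removahedron} is a polytope of the form
\[
\Remo(\cC):=\{x\in\R^S \mid x(S)=\beta(S)\text{ and }x(I)\ge\beta(I)\text{ for all }I\in\cC\},
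\]
where $\cC$ is a family of non-empty proper subsets of $S$. It is a \emph{deformed removahedron} if it is also a deformed permutahedron.
\end{definition}

Since $Q=\Remo(\cC)$ contains $\Perm(S)$, it has dimension $n-1$, each $I\in\cC$ defines a facet, and $z_Q\le\beta$ with equality on $\cC$. The \emph{reflection} $x\mapsto(n+1,\dots,n+1)-x$ preserves removahedra and deformed permutahedra, and it replaces each label by its complement.

\subsection{Building sets and nestohedra}

A (connected) \emph{building set} $\cB$ on $S$ is a family of non-empty subsets, called \emph{blocks}, that contains $S$, all singletons, and the union of any two intersecting blocks. Blocks other than $S$ are \emph{proper}. The maximal blocks contained in a set $A$ form a partition $\kappa(A)$ of $A$. For a block $P$, we denote by $\mu(P)$ the set of maximal blocks strictly contained in $P$.

A set of proper blocks is \emph{nested} if no two of them overlap and no union of two or more pairwise disjoint ones is a block. The \emph{nestohedron} is the Minkowski sum $\Nest(\cB):=\sum_{B\in\cB}\operatorname{conv}\{e_s\mid s\in B\}$, and its normal fan is the \emph{nested fan}. We need the following facts.
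\begin{enumerate}[(N1)]
\item $\Nest(\cB)$ is a full simple deformed permutahedron, for which $z(A)$ is the number of blocks contained in $A$. Its labels are the proper blocks, and a set of facets has a common point if and only if their labels form a nested set~\cite{Pos09,FS05}.
\item The facet of a proper block $T$ is combinatorially $\Nest(\cB|_T)\times\Nest(\cB/T)$. Here $\cB|_T$ consists of the blocks contained in $T$, and $\cB/T$ of the non-empty sets $L\subseteq S\ssm T$ with $L\in\cB$ or $L\cup T\in\cB$. A block $L\subsetneq T$ cuts the facet $L$ of the first factor. Any other block $L\neq T$ nested with $T$ cuts the facet $L\ssm T$ of the second factor~\cite[Prop.~3.2]{Zel06}.
\end{enumerate}

The \emph{tubes} of a connected graph $G$ are the non-empty vertex sets inducing connected subgraphs. They form a building set $\cB G$, whose nestohedron is the \emph{graph associahedron} $\Asso(G)$. The graph is \emph{chordful} if the vertex set of each of its cycles is a clique. A \emph{$2$-connected} graph has at least three vertices, and stays connected when any one of them is deleted.

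\begin{lemma}\label{lem:dichotomy}
Let $P$ be a block with $|P|\ge2$. Either $\mu(P)$ is a partition of $P$, or any two members of $\mu(P)$ overlap and have union $P$.
\end{lemma}

\begin{proof}
The members of $\mu(P)$ cover $P$, and by maximality two distinct intersecting members have union $P$. Suppose that $M,M'$ are two such members. Every member $L\ne M$ meets $M$, since either $L=M'$ or $L\not\subseteq M'$. Hence $L\supseteq P\ssm M$, and all members pairwise intersect.
\end{proof}

We call $\cB$ \emph{prime} if every proper block with at least two elements overlaps some block. The building set $\cB G$ is prime, since such a tube overlaps any edge leaving it. So is $\cB G/T$, which is again the building set of a connected graph~\cite[Prop.~7.2]{Zel06}.

\begin{lemma}\label{lem:prime}
If $\cB$ is prime, then $\Nest(\cB)$ is irreducible.
\end{lemma}

\begin{proof}
Given a product decomposition, color each proper block by the factor from which its facet comes. Every minimal non-nested set is monochromatic. We show by induction on $|P|$ that the blocks strictly contained in a block $P$ all have the same color. The case $P=S$ gives the lemma.

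By Lemma~\ref{lem:dichotomy}, either $\mu(P)$ or each of its pairs is a minimal non-nested set, so $\mu(P)$ is monochromatic. Let $M\in\mu(P)$ with $|M|\ge2$, and let $L$ overlap $M$. Then $L$ and $M$ have the same color. The set $\kappa(M\ssm L)$ is nested, while $\{L\}\cup\kappa(M\ssm L)$ is not, because it partitions the block $L\cup M$. So some member of $\kappa(M\ssm L)$ has the color of $L$. By induction, all blocks strictly contained in $M$ have this color.
\end{proof}

\subsection{Results}

Two distinct intersecting blocks $B,B'$ form a \emph{critical pair} if both belong to $\mu(B\cup B')$. For $A\subseteq S$, let $\pi(A)$ be the number of unordered pairs of elements of $A$ lying in different members of $\kappa(A)$.

\begin{theorem}\label{thm:criterion}
The nested fan of a connected building set is the normal fan of a removahedron if and only if every critical pair $B,B'$ satisfies
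\[
|B\ssm B'|\cdot|B'\ssm B|>\pi(B\cap B').
\]
\end{theorem}

This condition can be tested in time polynomial in the number of blocks. The main theorem of~\cite{Pil17} is the case where all right hand sides vanish. Its hypothesis turns out to characterize a stronger property, which is established in~\cite{APR21} for permutree fans.

\begin{corollary}\label{coro:all}
A connected building set is closed under non-empty intersections if and only if its nested fan can be realized by deleting facet inequalities from every polytope whose normal fan is the braid fan.
\end{corollary}

We now turn to face lattices. The next example shows that the answer changes.

\begin{example}\label{exm:differ}
The building set $\{1,2,3,4,123,124,1234\}$ violates the condition of Theorem~\ref{thm:criterion}, since $1\cdot1=\pi(12)$. The building set $\{1,2,3,4,34,123,1234\}$ is closed under intersection. Yet their nestohedra are combinatorially equivalent: the map $4\mapsto34$, $124\mapsto4$, fixing the other proper blocks, matches their minimal non-nested sets.
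\end{example}

For graphs, on the contrary, forgetting the fan gains nothing. The following statement strengthens the characterization of~\cite{Pil17} from normal to combinatorial equivalence.

\begin{theorem}\label{thm:graphs}
The associahedron of a connected graph $G$ is combinatorially equivalent to a deformed removahedron if and only if $G$ is chordful.
\end{theorem}

In particular, no cyclohedron of dimension at least $3$ has the face lattice of a deformed removahedron. The proof relies on the following rigidity property, which fails for paths by~\cite{HL07,CSZ15}.

\begin{theorem}\label{thm:rigid}
Let $G$ be a $2$-connected graph with vertex set $V$. Fix a combinatorial equivalence between $\Asso(G)$ and a full deformed permutahedron $Q\subseteq\R^X$. Then $X$ can be identified with $V$ so that either the facet of each proper tube $T$ has label $T$, or the facet of each proper tube $T$ has label $V\ssm T$. In particular, $Q$ or $-Q$ has the nested fan of $G$ as its normal fan.
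\end{theorem}

Finally, for arbitrary building sets the combinatorial question is intractable.

\begin{theorem}\label{thm:hard}
Given a connected building set $\cB$ by the list of all its blocks, it is NP-hard to decide whether $\Nest(\cB)$ is combinatorially equivalent to a deformed removahedron.
\end{theorem}

\begin{remark}
Being a deformed permutahedron is part of the definition of a removahedron in~\cite{APR21}, but not in~\cite{Pil17}. It is automatic in Theorem~\ref{thm:criterion}, but not in general. For example, deleting $x_1\ge1$ from $\Perm(\{1,2,3,4\})$ creates the vertex $\frac12(-1,7,7,7)$, which lies on the facets $12$ and $13$ but not on $123$, contrary to Lemma~\ref{lem:meet}\,(i). We do not know whether Theorems~\ref{thm:graphs} and~\ref{thm:hard} remain true without the word ``deformed''.
\end{remark}

\section{Critical pairs}

We derive Theorem~\ref{thm:criterion} from the next statement. It is a special case of the description of the type cone of the nested fan in~\cite[Sect.~3.4]{PPP23}. The proof below uses only (D1), (D2) and (N1). For $h:2^S\to\R$, put $\hat h(A):=\sum_{K\in\kappa(A)}h(K)$.

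\begin{proposition}\label{prop:type}
Let $h$ be strictly supermodular with $h(\varnothing)=0$, and let $Q$ be defined by $x(S)=h(S)$ and $x(B)\ge h(B)$ for all proper blocks $B$. The normal fan of $Q$ is the nested fan if and only if every critical pair satisfies
\begin{equation}\label{eq:wall}
h(B)+h(B')<h(B\cup B')+\hat h(B\cap B').
\end{equation}
\end{proposition}

\begin{proof}
Write $\partial$ for $\partial\hat h$. If $s$ and $t$ lie in different members of $\kappa(A)$, then $\partial(A;s,t)=0$. If they lie in the same member $P$, then $\partial(A;s,t)=\partial(P;s,t)$. For $\Nest(\cB)$, the number $\partial z(A;s,t)$ counts the blocks $B$ with $\{s,t\}\subseteq B\subseteq A$, so it is positive exactly in the second case. We claim that the normal fan of $Q$ is the nested fan if and only if
\begin{equation}\label{eq:pos}
\partial(P;s,t)>0\quad\text{for all blocks $P$ and all distinct $s,t\in P$.}
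\end{equation}
If \eqref{eq:pos} holds, then $\hat h$ is supermodular. The inequalities $x(A)\ge\hat h(A)$ are sums of defining inequalities of $Q$, so $z_Q=\hat h$ and (D2) applies. Conversely, if $Q$ has the nested fan, then each of its inequalities defines a facet. As $\kappa(A)$ is nested for $A\ne S$, we again get $z_Q=\hat h$, and (D2) gives \eqref{eq:pos}.

We first compute $\partial(P;s,t)$ when $s\in M\ssm M'$ and $t\in M'\ssm M$ for some $M,M'\in\mu(P)$. If $\mu(P)$ is a partition of $P$, then $\hat h(A)=\sum_{L\in\mu(P)}\hat h(A\cap L)$ for $A\subsetneq P$, so
\begin{equation}\label{eq:part}
\partial(P;s,t)=h(P)-\sum_{L\in\mu(P)}h(L)>0.
\end{equation}
Otherwise $M,M'$ is a critical pair with union $P$. By maximality, a block contained in $P-t$ lies in $M$ or is disjoint from $M$, and likewise for $P-s$ and $M'$. With $U:=(M\ssm M')-s$ and $U':=(M'\ssm M)-t$, we get
\[
\hat h(P-t)=h(M)+\hat h(U'),\qquad \hat h(P-s)=h(M')+\hat h(U),
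\]
and $\hat h(P-s-t)=\hat h(M\cap M')+\hat h(U)+\hat h(U')$. Therefore
\begin{equation}\label{eq:crit}
\partial(P;s,t)=h(P)+\hat h(M\cap M')-h(M)-h(M').
\end{equation}
In particular, \eqref{eq:pos} implies \eqref{eq:wall}.

Assume now \eqref{eq:wall}. We prove \eqref{eq:pos} by induction on $|P|$, so that we may assume $\partial\ge0$ on the proper subsets of $P$. Given distinct $s,t\in P$, we claim that there are $M\in\mu(P)$ and $r\in P\ssm M$ with $s\in M$ and $\partial(P;s,t)\ge\partial(P;s,r)$. Let $L\in\kappa(P-t)$ contain $s$, and let $M\in\mu(P)$ contain $L$. If $t\notin M$, take $r=t$. Otherwise take any $r\in P\ssm M$. Since $r\notin L$, we have $\partial(P-t;s,r)=0$, and the claim follows from the identity
\[
\partial(P;s,t)+\partial(P-t;s,r)=\partial(P;s,r)+\partial(P-r;s,t).
\]
Applying the claim again to the pair $r,s$ gives $M'\in\mu(P)$ and $s'\in P\ssm M'$ with $r\in M'$ and $\partial(P;s,t)\ge\partial(P;s',r)$. If $\mu(P)$ is a partition, the last number is positive by \eqref{eq:part}. If not, then $P=M\cup M'$, so $s'\in M\ssm M'$ and $r\in M'\ssm M$, and it is positive by \eqref{eq:crit} and \eqref{eq:wall}.
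\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $\Remo(\cC)$ has the nested fan, then $\cC$ is the set of proper blocks. Apply Proposition~\ref{prop:type} to $h=\beta$, using \eqref{eq:beta} and $\hat\beta(A)=\beta(A)-\pi(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:all}]
The polytopes with the braid fan correspond to the strictly supermodular functions $h$. If $B\cap B'$ is a block, then \eqref{eq:wall} holds for all of them.

Conversely, among the intersecting blocks $B,B'$ such that $B\cap B'$ is not a block, choose a pair with $P:=B\cup B'$ smallest. Choose $M\supseteq B$ and $M'\supseteq B'$ in $\mu(P)$; they form a critical pair. If $M\cap M'$ were a block, minimality would show first that $B\cap(M\cap M')=B\cap M'$ is a block, and then that $(B\cap M')\cap B'=B\cap B'$ is a block. So we can pick $u,v$ in different members of $\kappa(M\cap M')$. Let $h(A):=\beta(A)+\lambda$ if $u,v\in A$, and $h(A):=\beta(A)$ otherwise. This function is strictly supermodular for $\lambda\ge0$, and it violates \eqref{eq:wall} at $M,M'$ for large $\lambda$.
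\end{proof}

\section{Rigidity of graph associahedra}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For each $v\in V$, the set $V-v$ is a tube. Its facet is combinatorially $\Asso(G-v)$, which is irreducible by Lemma~\ref{lem:prime}. So its label is a singleton or the complement of a singleton. These $|V|$ facets are pairwise disjoint, hence their labels are pairwise incomparable by (D1). Now $\{a\}$ and $X-b$ are incomparable only if $a=b$. If both kinds of labels occurred, there would be only two labels, whereas $|V|\ge3$. Replacing $Q$ by $-Q$ if needed, all of them are complements of singletons. Since $|X|=|V|$, we can identify $X$ with $V$ so that the tube $V-v$ has label $V-v$.

Let $T$ be any other proper tube, and let $I$ be its label. For $w\notin I$, the facets $Q^I$ and $Q^{V-w}$ meet by (D1). So $\{T,V-w\}$ is nested, which forces $w\notin T$. Thus $T\subseteq I$.

Suppose that some $v\in I\ssm T$ exists. Then $T\subseteq V-v$, so $Q^I$ meets $Q^{V-v}$, and Lemma~\ref{lem:meet}\,(i) gives $Q^{I-v}=Q^I\cap Q^{V-v}$. Take $w\notin I$. By (D1), $Q^{I-v}$ meets $Q^{V-w}$. Hence $Q^{V-v}$ meets $Q^{V-w}$, a contradiction. Therefore $I=T$.
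\end{proof}

The specific right hand sides of the permutahedron enter through the next lemma.

\begin{lemma}\label{lem:square}
Let $a,b$ be distinct elements outside $A$, and suppose that $A+a$ and $A+b$ belong to $\cC$ and define disjoint facets of $\Remo(\cC)$. Then $A\in\cC\cup\{\varnothing\}$ and $A+a+b\in\cC\cup\{S\}$.
\end{lemma}

\begin{proof}
Suppose that $k:=|A|\ge1$ and $A\notin\cC$. Take a vertex $y$ of $\Perm(S)$ with values $1,\dots,k$ on $A$, with $y_a=k+1$ and $y_b=k+2$. Let $c\in A$ satisfy $y_c=k$, and put $x:=y-e_c+e_a$. Since $y$ is integral, $x(J)<\beta(J)$ requires $y(J)=\beta(J)$, $c\in J$ and $a\notin J$. The only such set is $J=A$, so $x\in\Remo(\cC)$. But $x(A+a)=x(A+b)=\binom{k+2}{2}$, so the two facets meet. This proves the first assertion, and the second follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
If $G$ is chordful, then $\cB G$ is closed under non-empty intersections~\cite{Pil17}, and Theorem~\ref{thm:criterion} applies. Conversely, let $Q=\Remo(\cC)\subseteq\R^S$ be a deformed removahedron combinatorially equivalent to $\Asso(G)$. Let $W$ be the vertex set of a cycle of $G$. The induced graph $G[W]$ is $2$-connected, and we must show that it is complete.

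\smallskip
\emph{Singletons.} By (N2), $Q$ has a face $F$ equivalent to $\Asso(G[W])$, whose facets are cut by the facets of the tubes $T\subsetneq W$. This face is irreducible. By Theorem~\ref{thm:rigid}, after reflecting $Q$ if needed, we can identify the support of $F$ with $W$ so that each tube $T\subsetneq W$ has label $T$ in $F$.

For $v\in W$, the facet of $Q$ corresponding to the tube $\{v\}$ is equivalent to $\Nest(\cB G/\{v\})$, hence irreducible. Its label $I$ thus has size $1$ or $n-1$, and it satisfies $I\cap W=\{v\}$. As $|W|\ge3$, we get $I=\{v\}$. So $\cC$ contains all singletons of $W$. For distinct $u,v\in W$, the facets $Q^{\{u\}}$ and $Q^{\{v\}}$ are disjoint if and only if $u$ and $v$ are adjacent in $G$.

\smallskip
\emph{Going up.} We show by induction on $|T|$ that every tube $T\subsetneq W$ belongs to $\cC$. For $|T|=2$, apply Lemma~\ref{lem:square} with $A=\varnothing$. For $|T|\ge3$, let $a,b$ be two leaves of a spanning tree of $G[T]$. The tubes $T-a$ and $T-b$ belong to $\cC$ and cross. The facets with these labels are disjoint by Lemma~\ref{lem:meet}\,(ii), so $T\in\cC$ by Lemma~\ref{lem:square}. In particular, $W-v\in\cC$ for all $v\in W$.

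\smallskip
\emph{Going down.} We show by descending induction that every non-empty $A\subsetneq W$ belongs to $\cC$. We may assume that $W\ssm A$ contains distinct elements $a,b$, and that $A+a$ and $A+b$ belong to $\cC$. If $A+a+b\ne S$, these labels cross, so their facets are disjoint. If $A+a+b=S$, then $F=Q$, and these are the facets of two overlapping tubes, so they are again disjoint. In both cases, $A\in\cC$ by Lemma~\ref{lem:square}.

\smallskip
Consequently, $x_u+x_v\ge3$ holds on $Q$ for all distinct $u,v\in W$. The facets $x_u=1$ and $x_v=1$ are therefore disjoint, so $u$ and $v$ are adjacent.
\end{proof}

\section{Products with simplices}

This section proves Theorem~\ref{thm:hard}. Let $\cB$ be a building set on at least two elements, and let $d\ge1$. To \emph{inflate} an element $s$ by $d$, we replace $s$ by a set $W$ of $d+1$ new elements in every block containing it, and add the singletons of $W$. This is a special case of the substitution of building sets~\cite[Sect.~1.5]{BP15}. A set of blocks of the result is nested if and only if it omits some singleton of $W$ and its blocks other than these singletons come from a nested set of $\cB$. The new nestohedron is therefore combinatorially $\Nest(\cB)\times\triangle^d$, where $\triangle^d$ is the $d$-simplex.

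The face lattice does not remember which element was inflated, but the inequality of Theorem~\ref{thm:criterion} does. For example, let $G$ be $K_4$ minus an edge. Inflating a vertex of degree $3$ by $1$ turns the inequality $1\cdot1>1$ into $2\cdot1>1$. So $\Asso(G)\times\triangle^1$ has the face lattice of a deformed removahedron, although $\Asso(G)$ does not. We use this freedom to encode a packing problem.

\subsection{The construction}

The following problem is NP-hard, since it contains the strongly NP-complete problem {\sc 3-Partition}~\cite{GJ79}. Given positive integers $k,m,m_1,\dots,m_r$ in unary with $\sum_j m_j=km$, can the $m_j$ be split into $k$ groups, each of sum $m$?

Put $w:=6m+1$, and let $q$ be the least positive integer with $\binom q2\ge w^2$. Then $2\le q\le2w$, so
\begin{equation}\label{eq:q}
w^2\le\binom q2\qquad\text{and}\qquad\binom q2+2q=\binom{q-1}2+3q-1<w(w+6).
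\end{equation}
Let $(d_j)$ be the list consisting of $6m_1,\dots,6m_r$ and of $k$ \emph{extra} terms equal to $6m+6$. Its sum is $k(12m+6)$. Let $\Sigma:=\prod_j\triangle^{d_j}$.

Let $\Gamma$ be the $2$-connected graph on $\{u,s,t,o,p\}$ with all edges except $uo$ and $up$. Take a set $U$ of $q$ elements. The building set $\cG$ on $U\sqcup\{s,t,o,p\}$ consists of the singletons of $U$ and of the tubes of $\Gamma$ other than $\{u\}$, with $u$ replaced by $U$. Note that $U$ is not a block. Three blocks play a special role:
\[
B:=U+s,\qquad B':=U+t,\qquad P:=U+s+t.
\]
Take $k$ disjoint copies $\cG_1,\dots,\cG_k$ of $\cG$, with ground sets $V_1,\dots,V_k$, and one more set $V_0:=\{s_0\}$. We use the index $i$ for the objects of the $i$th copy. Let $\cH$ consist of $V_0$, of the blocks of all the $\cG_i$, and of the \emph{long} blocks
\[
V_h\cup\dots\cup V_{j-1}\cup L\qquad\text{with $0\le h<j\le k$ and $s_j\in L\in\cG_j$.}
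\]
The union of a long block with a block that meets it is long, so $\cH$ is a connected building set. It has $O(kq+k^2)$ blocks.

\begin{lemma}\label{lem:host}
\begin{enumerate}[(i)]
\item Suppose that the intersection of two overlapping blocks of $\cH$ is not a block. Then, for some $i$, this intersection lies in $U_i\cup\{o_i,p_i\}$, one of the blocks contains $s_i$, and the other contains $t_i$.
\item The building sets $\cH$, $\cH/B_i$, $\cH/B_i'$ and $\cH/P_i$ are prime.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $s$ is adjacent to all other vertices of $\Gamma$, a non-empty intersection of two long blocks is a block. So one of our blocks lies in some $V_i$, and their traces on $V_i$ come from two tubes of $\Gamma$ other than $\{u\}$. The intersection of these tubes does not give a block, so it contains $u$ and neither $s$ nor $t$. Each of the two tubes contains $u$, hence also $s$ or $t$.

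(ii) Let $T\in\{\varnothing,B_i,B_i',P_i\}$, with $\cH/\varnothing:=\cH$. Let $M$ be a proper block of $\cH/T$ with $|M|\ge2$. If $s_0\in M$, then $M$ overlaps the block $(V_1\cup\dots\cup V_k)\ssm T$. Otherwise, let $h\ge1$ be the least index such that $M$ meets $V_h$. Then $M$ contains an element $a\in V_h\ssm U_h$, because either $U_h\subseteq T$, or $M\cap V_h$ is the trace of a non-singleton block of $\cH$. Choose $a=s_h$ if $s_h\in M$. The set $(V_{h-1}\cup\{s_h,a\})\ssm T$ is a block of $\cH/T$. It meets $M$ exactly in $a$ and contains $V_{h-1}\ssm T\ne\varnothing$, so it overlaps $M$.
\end{proof}

Successive inflations of $\cH$ by the numbers $d_j$, at arbitrary elements, produce in polynomial time a connected building set whose nestohedron is combinatorially $\Nest(\cH)\times\Sigma$. Theorem~\ref{thm:hard} thus follows from the next two propositions.

\begin{proposition}
If the packing problem has a solution, then $\Nest(\cH)\times\Sigma$ is combinatorially equivalent to a deformed removahedron.
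\end{proposition}

\begin{proof}
For each $i\in\{1,\dots,k\}$, inflate $t_i$ by $6m+6$. Inflate also $s_i$, then one of its copies, and so on, by the numbers $6m_j$ of the $i$th group. In the end, $s_i$ is replaced by $w$ elements and $t_i$ by $w+6$ elements. Any critical pair of the resulting building set comes from two overlapping blocks of $\cH$. If its intersection is not a block, then by Lemma~\ref{lem:host}\,(i) the left hand side in Theorem~\ref{thm:criterion} is at least $w(w+6)$, and the right hand side is at most $\binom q2+2q$. We conclude by \eqref{eq:q} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proposition}\label{prop:converse}
If $\Nest(\cH)\times\Sigma$ is combinatorially equivalent to a deformed removahedron, then the packing problem has a solution.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:converse}}

When a simple polytope is combinatorially a product, each of its facets and each of its edges belongs to one of the factors. We start with an observation on such products.

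\begin{lemma}\label{lem:side}
Let $Q$ be a full simple deformed permutahedron. Suppose that a facet $Q^I$ is combinatorially a product with an irreducible factor $R$ of positive dimension. Then there is a set $Z\in\{I,S\ssm I\}$, called the \emph{side} of $R$, such that at every vertex $v$ of $Q^I$, the edges of $\mathsf{T}_v$ belonging to $R$ have both ends in $Z$.
\end{lemma}

\begin{proof}
By (D3), $Q^I=Q_1\times Q_2$ with $Q_1\subseteq\R^I$ and $Q_2\subseteq\R^{S\ssm I}$. Consider the face through $v$ obtained by freezing all factors but $R$. It is irreducible, so it is a face of $Q_1$ times a point, or a point times a face of $Q_2$. The first case occurs exactly when the facets of $Q^I$ belonging to $R$ come from $Q_1$. This does not depend on $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $Q\subseteq\R^S$ be a deformed removahedron equivalent to $\Nest(\cH)\times\Sigma$. For a proper block $T$ of $\cH$, let $I_T$ be the label of its facet. This facet is combinatorially
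\[
\Nest(\cH|_T)\times\Nest(\cH/T)\times\prod\nolimits_j\triangle^{d_j}.
\]
For a vertex $\omega$ of $\Sigma$, let $\Phi_\omega$ be the face of $Q$ corresponding to $\Nest(\cH)\times\{\omega\}$. It is irreducible by Lemmas~\ref{lem:prime} and~\ref{lem:host}\,(ii). Let $X_\omega$ be its support.

The factor $\Nest(\cH/P_i)$ of the facet of $P_i$ is irreducible for the same reason, and so are the simplices. Let $J_i$ be the set of indices $j$ such that $\triangle^{d_j}$ and $\Nest(\cH/P_i)$ have opposite sides in this facet. Reflecting $Q$ does not change $J_i$.

\smallskip
\emph{Step 1: the sets $J_i$ are pairwise disjoint.} For $i\ne l$, the pair $\{P_i,P_l\}$ is nested, so the two facets have a common vertex $v$. Let $\varepsilon_i$ and $\varepsilon_l$ be the edges of $\mathsf{T}_v$ leaving them. In the facet of $P_i$, the edge $\varepsilon_l$ belongs to the factor $\Nest(\cH/P_i)$. So if $j\in J_i$, then $\varepsilon_i$ separates the edges of $\triangle^{d_j}$ from $\varepsilon_l$. If also $j\in J_l$, then $\varepsilon_l$ separates them from $\varepsilon_i$. This is impossible in a tree.

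\smallskip
In Steps 2 to 4, we fix $i$ and drop this index from $U,B,B',P,s,t,o,p$. We write $I_u$ for $I_{\{u\}}$.

\smallskip
\emph{Step 2: inclusions between labels.} Let $u\in U$, and let $\omega$ be a vertex of $\Sigma$. Consider the face $F$ of $\Phi_\omega$ defined by the block $V_i$, a maximal nested set of $\cH/V_i$, and the singletons of $U-u$. By (N2), it is equivalent to $\Asso(\Gamma)$. The blocks $\{u\}$, $B$, $B'$, $P$, $P+o$ cut the facets of the tubes
\[
\{u\},\quad\{u,s\},\quad\{u,t\},\quad\{u,s,t\},\quad\{u,s,t,o\}.
\]
By Theorem~\ref{thm:rigid}, the support $Y\subseteq X_\omega$ of $F$ can be identified with the vertex set of $\Gamma$ so that the traces on $Y$ of the five labels are either these five tubes, or their five complements.

The facets of $B$ and $P$ meet, so $I_B$ and $I_P$ do not cross. In view of their traces, $I_B\subsetneq I_P$ in the first case and $I_P\subsetneq I_B$ in the second. So the case does not depend on $u$ or $\omega$. Reflecting $Q$ if needed, we assume that it is the first one. The same argument then gives
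\[
I_u\subseteq A:=I_B\cap I_{B'}\quad\text{for all }u\in U,\qquad\text{and}\qquad I_B\cup I_{B'}\subseteq I_P.
\]
Moreover, $I_B\cap X_\omega$ and $I_{B'}\cap X_\omega$ are incomparable, and $I_u\cap X_\omega\ne\varnothing$.

For $u'\in U-u$, the form $x(I_{u'})$ is constant on $F$, so $I_{u'}\cap Y$ is $\varnothing$ or $Y$. It is $\varnothing$, since $I_{u'}\subseteq I_B$. Hence $I_u\not\subseteq I_{u'}$, and symmetrically $I_{u'}\not\subseteq I_u$. These two labels do not cross, since their facets meet, and their union is not $S$. The sets $I_u$ for $u\in U$ are therefore pairwise disjoint.

\smallskip
\emph{Step 3: upper bounds.} Let $T\in\{B,B',P\}$. Consider the vertex of $F$ given by the blocks $\{u\}$, $P$, $P+o$ and one of $B,B'$, chosen so that $T$ is among these four blocks. The edge at this vertex leaving the facet of $P+o$ is parallel to $e_o-e_p$. It belongs to the irreducible factor $\Nest(\cH/T)$ of the facet of $T$. By Lemma~\ref{lem:side}, the side of this factor is $S\ssm I_T$.

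At a vertex $v$ of the facet of $T$, the subtree of $\mathsf{T}_v$ on $I_T$ thus consists of at most $|T|-1$ edges from $\Nest(\cH|_T)$, together with the edges of the simplices whose side is $I_T$. Counting its edges, first within $\Phi_\omega$ and then within $Q$, we obtain
\begin{equation}\label{eq:sizes}
|I_B\cap X_\omega|\le q+1,\qquad|I_{B'}\cap X_\omega|\le q+1,\qquad|I_P|\le q+2+\sum_{j\in J_i}d_j.
\end{equation}

\smallskip
\emph{Step 4: a lower bound.} By \eqref{eq:sizes} and incomparability, $|A\cap X_\omega|\le q$. So $A\cap X_\omega$ is the union of the $q$ disjoint non-empty sets $I_u\cap X_\omega$. Put $A_0:=A\ssm\bigcup_{u\in U}I_u$. Then $x(A_0)$ is constant on $\Phi_\omega$. The singletons of $U$ form a nested set, so the points of $\Phi_\omega$ minimizing $x(A)$ are those lying on all the facets $Q^{I_u}$. Every vertex of $Q$ lies in some $\Phi_\omega$, hence $Q^A\subseteq\bigcap_{u\in U}Q^{I_u}$. Evaluating at a point of $Q^A\cap Q^{A_0}$, which exists by (D1), gives
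\[
z_Q(A)=z_Q(A_0)+\sum_{u\in U}z_Q(I_u)\le\beta(A_0)+\sum_{u\in U}\beta(I_u)\le\beta(A)-\binom q2.
\]
Now take $x\in Q^A\cap Q^{I_B\cup I_{B'}}$. The facets of $B$ and $B'$ are disjoint, so
\[
\beta(I_B)+\beta(I_{B'})<x(I_B)+x(I_{B'})=z_Q(A)+z_Q(I_B\cup I_{B'})\le\beta(A)+\beta(I_B\cup I_{B'})-\binom q2.
\]
Put $a:=|I_B\ssm I_{B'}|$ and $b:=|I_{B'}\ssm I_B|$. By \eqref{eq:beta} and \eqref{eq:q}, we have $ab>\binom q2\ge w^2$, so $a+b>2w$. Since $|I_P|\ge|A|+a+b\ge q+a+b$, the last inequality of \eqref{eq:sizes} yields
\[
\sum_{j\in J_i}d_j\ge a+b-2>2w-2=12m.
\]

\smallskip
\emph{Conclusion.} All the $d_j$ are multiples of $6$, so each of the $k$ disjoint sets $J_i$ has total at least $12m+6$. Since $\sum_jd_j=k(12m+6)$, these sets partition the list, and each has total exactly $12m+6$. No $J_i$ can contain two extra terms, so each contains exactly one. Its remaining terms are numbers $6m_j$ with sum $6m$. This is a solution of the packing problem.
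\end{proof}

\begin{thebibliography}{PRW08}

\bibitem[APR21]{APR21}
D.~Albertin, V.~Pilaud, and J.~Ritter.
Removahedral congruences versus permutree congruences.
\emph{Electron. J. Combin.}, 28(4):Paper 4.8, 2021.

\bibitem[BP15]{BP15}
V.~M. Buchstaber and T.~E. Panov.
\emph{Toric topology}.
Mathematical Surveys and Monographs 204, Amer. Math. Soc., 2015.

\bibitem[CD06]{CD06}
M.~P. Carr and S.~L. Devadoss.
Coxeter complexes and graph-associahedra.
\emph{Topology Appl.}, 153(12):2155--2168, 2006.

\bibitem[CSZ15]{CSZ15}
C.~Ceballos, F.~Santos, and G.~M. Ziegler.
Many non-equivalent realizations of the associahedron.
\emph{Combinatorica}, 35(5):513--551, 2015.

\bibitem[FS05]{FS05}
E.~M. Feichtner and B.~Sturmfels.
Matroid polytopes, nested sets and Bergman fans.
\emph{Port. Math. (N.S.)}, 62(4):437--468, 2005.

\bibitem[Fuj05]{Fuj05}
S.~Fujishige.
\emph{Submodular functions and optimization}.
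Second edition, Annals of Discrete Mathematics 58, Elsevier, 2005.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and intractability}.
W.~H.~Freeman, 1979.

\bibitem[HL07]{HL07}
C.~Hohlweg and C.~Lange.
Realizations of the associahedron and cyclohedron.
\emph{Discrete Comput. Geom.}, 37(4):517--543, 2007.

\bibitem[Lod04]{Lod04}
J.-L. Loday.
Realization of the Stasheff polytope.
\emph{Arch. Math. (Basel)}, 83(3):267--278, 2004.

\bibitem[Pil17]{Pil17}
V.~Pilaud.
Which nestohedra are removahedra?
\emph{Rev. Colombiana Mat.}, 51(1):21--42, 2017. arXiv:1407.2464.

\bibitem[Pos09]{Pos09}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{Int. Math. Res. Not. IMRN}, (6):1026--1106, 2009.

\bibitem[PPP23]{PPP23}
A.~Padrol, V.~Pilaud, and G.~Poullot.
Deformation cones of graph associahedra and nestohedra.
\emph{European J. Combin.}, 107:103594, 2023. arXiv:2109.09200.

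\bibitem[PRW08]{PRW08}
A.~Postnikov, V.~Reiner, and L.~K. Williams.
Faces of generalized permutohedra.
\emph{Doc. Math.}, 13:207--273, 2008.

\bibitem[Zel06]{Zel06}
A.~Zelevinsky.
Nested complexes and their polyhedral realizations.
\emph{Pure Appl. Math. Q.}, 2(3):655--671, 2006.

\end{thebibliography}

\end{document}
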